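# Constant-Factor Prophet Inequalities for Subadditive Combinatorial Auctions with Fixed Anonymous Prices

Claude

*Autonomous unpublished manuscript*

## Abstract

Dütting, Kesselheim, and Lucier showed that static anonymous prices give an $O(\log\log m)$ prophet inequality for subadditive buyers and $m$ items, and they conjectured that a constant is possible. Constant-competitive online algorithms have since been found. Their known price implementations, however, use personalized prices that are recomputed after every arrival.

We obtain a constant with one anonymous list of bundle prices that never change. The seller's only action is to withdraw an offer once its price stops covering its opportunity cost. The mechanism is $(36+\epsilon)$-competitive for every adaptively chosen arrival order, and it runs in polynomial time for explicitly given distributions.

We then remove the withdrawals. Fully static anonymous bundle prices are $(36+\epsilon)$-competitive if the seller can add polynomially many valueless items. Without any added items, they are $(72+\epsilon)$-competitive whenever $m$ is sufficiently large in terms of the buyers' type distributions.

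## 1 Introduction

A seller has $m$ items, and $n$ buyers visit her one at a time. Each buyer has a subadditive valuation, drawn independently from a known distribution, and must be served on arrival. A prophet inequality bounds the welfare that the seller loses compared with the best allocation in hindsight.

For one item, a single posted price loses only a factor of two [15]. For fractionally subadditive (XOS) buyers, one price per item does the same [11]. These prices are *static* and *anonymous*: they are announced once and apply to everybody. The seller does not need to know who is arriving or who is still to come. Dütting, Kesselheim, and Lucier [7] showed that such prices lose a factor of $O(\log\log m)$ for subadditive buyers. They conjectured that a constant can be achieved.

Later work obtained the constant by giving up simple prices. Correa and Cristi [4] proved that a $6$-competitive online algorithm exists. MacRury et al. [14] made it efficient, and Kroll et al. [13] improved the ratio to $4$ for a known arrival order. These algorithms can be implemented truthfully [1, 4], but with dynamic and personalized bundle prices. To our knowledge, $O(\log\log m)$ has remained the best bound for static anonymous prices, even if arbitrary bundles may be priced.

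We show that a constant requires neither personalized nor changing prices. We also identify conditions under which the seller can remain entirely passive.

Our results stop short of the conjecture in [7], which concerns *item* prices. We price bundles, and our fully static mechanism needs either extra valueless items or a very large number of real ones. We also do not improve the ratio of $4$ for unrestricted algorithms.

### 1.1 Our Results and Techniques

Throughout, the distributions have finite support. We write $\tau$ for the total number of types and $q_{\min}$ for the smallest probability of a type.

**A Constant from a Fixed Price List.** A *price list* is a collection of offers, each consisting of a bundle and a price. An arriving buyer may take any one listed offer. She pays its price and receives whatever is left of its bundle. The seller may withdraw offers, but she never adds one or changes a price.

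**Theorem 1.1 (Fixed Prices).** *For subadditive buyers and every $\epsilon>0$, there is an anonymous price list with $\tau$ offers and a withdrawal rule that is $(36+\epsilon)$-competitive for every adaptively chosen arrival order.*

The proof uses a potential $\Phi$ that estimates how much utility the listed offers can still give to the types they were designed for. The estimate is pessimistic, because it supposes that a random sample of the listed offers will be sold first. The *opportunity cost* of an offer is the drop in $\Phi$ that selling it would cause.

A fixed price cannot be expected to cover this cost forever. With subadditive valuations, earlier sales can turn a harmless bundle into a very harmful one. Our key lemma says that the seller can always escape at no loss.

**Key Lemma (informal).** *If the opportunity cost of an offer exceeds its price, then withdrawing the offer increases $\Phi$.*

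The reason is that each offer enters $\Phi$ twice. It contributes utility to its own type, and as a member of the random sample it threatens the other offers. We balance the two roles so that the threat outweighs the contribution whenever the price is too low. Every decrease in $\Phi$ is then paid for by revenue, and what remains of $\Phi$ is collected by the buyers as utility.

It remains to find a list whose initial potential is large. For this we adapt the score constructions of [4, 14]. This is the only step of Theorem 1.1 that uses subadditivity.

**Polynomial-Time Computation.** The key lemma tolerates small errors, so $\Phi$ can be estimated by sampling.

**Theorem 1.2 (Computational).** *Given the types with their probabilities, and value and demand oracles for them, a randomized price list and withdrawal rule with the guarantee of Theorem 1.1 can be implemented in expected polynomial time. A buyer finds her best offer with at most $\tau$ value queries.*

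**Static Prices.** In Theorem 1.1 the menu only gets worse over time. This allows us to encode the entire withdrawal rule in a single price function.

**Theorem 1.3 (Static Prices).** *For subadditive buyers and $\epsilon\in(0,1/2)$, there are static anonymous bundle prices with the following guarantees for every adaptively chosen arrival order.*

1. *They are $(36+\epsilon)$-competitive if the seller may add $O(n^2\log 2\tau)$ valueless items.*
2. *They are $(72+\epsilon)$-competitive with no added items if $m\ge (n/(\epsilon q_{\min}))^{Cn^2}$, where $C$ is an absolute constant.*

Each bundle contains a few auxiliary items, and the auxiliary items left unsold record what has been bought. Static prices cannot stop a buyer from choosing a bundle meant for a later stage. But later menus are contained in the current one, so a tiny surcharge makes such a choice unattractive. For the second part, we find real items that are almost valueless at the margin.

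**Discussion: Connection to Balanced Prices.** Balanced prices [6, 11, 12] and the prices of [7] satisfy an inequality for *every* set of items that might be sold. We need our inequality only for the offers that are currently listed. The accounting of welfare as revenue plus utility is the same as in those works.

### 1.2 Further related work

Bundle prices achieve half of the optimum under complete information [10], and static bundle prices have been studied for intervals and paths [3]. For subadditive buyers, Feige [8] gave an offline $2$-approximation. Cristi and Zhang [5] showed that no online algorithm is $2$-competitive. Chawla and Dang [2] obtained a constant from a single sample, without incentive constraints. For XOS buyers, Rubinstein and Singla [17] learn item prices from $O(\log\log m)$ samples.

Several of our ingredients are borrowed. Covering a bundle by identically distributed random sets goes back to Feige [8] and Feldman et al. [9]. Comparing scores with a sampled threshold is due to Correa and Cristi [4], and recursively generated scores are due to MacRury et al. [14]. Kroll et al. [13] use a related cover by four sets. Lemma 3.3 is a variant of these arguments.

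Accepting a fare only when it covers its opportunity cost is classical in revenue management [18]. Dummy items are a standard way to encode constraints in bidding languages [16]. Our contributions are the potential with its withdrawal lemma, and the simulation by static prices.

## 2 Model and Definitions

**Subadditive Combinatorial Auctions.** There is a set $M$ of $m$ items. Buyer $i$ has a finite set $\mathcal T_i$ of types and draws type $t\in\mathcal T_i$ with probability $q_t>0$, independently of the other buyers. The sets $\mathcal T_i$ are disjoint, and their union $\mathcal T$ has size $\tau$. Type $t$ has a monotone valuation $v_t$ with $v_t(\emptyset)=0$ and $v_t(A\cup B)\le v_t(A)+v_t(B)$.

**Prophet Inequalities.** Let $\mathrm{OPT}>0$ be the expected maximum welfare. A mechanism is $\alpha$-competitive if its expected welfare is at least $\mathrm{OPT}/\alpha$.

The arrival order is *adaptive*. An adversary who knows the mechanism, its random choices, and everything that has happened so far selects the next buyer. That buyer's type is then drawn. Each buyer arrives once, maximizes value minus payment, and breaks ties arbitrarily.

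We compare against the ex-ante relaxation. It chooses a distribution $\mu_t$ over bundles for each type:
$$
\mathrm{LP}=\max\sum_t q_t\,\mathbf E_{O\sim\mu_t}[v_t(O)]
\quad\text{subject to}\quad
\sum_t q_t\Pr_{O\sim\mu_t}[j\in O]\le1\quad\text{for all }j\in M. \tag{1}
$$
Letting $\mu_t$ be the distribution of type $t$'s bundle in the optimal allocation shows that $\mathrm{LP}\ge\mathrm{OPT}$.

**Posted-Price Mechanisms.** A *static anonymous bundle pricing* is a single function $P:2^M\to\mathbb R_{\ge0}$ with $P(\emptyset)=0$. Each buyer takes a set $A$ of unsold items and pays $P(A)$.

A *price list* has an offer $(S_t,p_t)$ for each $t\in\mathcal T$. The index $t$ is only a name, and any buyer may take any offer. A *state* $(R,L)$ consists of the unsold items $R$ and the listed offers $L$. A buyer who takes $t\in L$ pays $p_t$ and receives $S_t\cap R$. The state then becomes $(R\setminus S_t,L-t)$, where $L-t$ abbreviates $L\setminus\{t\}$. A *withdrawal rule* removes further offers as a function of the state.

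In both formats a buyer's menu does not depend on her own report, so the mechanisms are dominant-strategy truthful.

## 3 A Constant-Factor Prophet Inequality from a Fixed Price List

Fix $\gamma\in(0,1/2)$ and, for now, an arbitrary price list. Define the capped utility
$$
r_t(A)=\min\{\gamma p_t,\ (v_t(A)-p_t)^+\}.
$$
This function is monotone in $A$. Let $G\subseteq\mathcal T$ be a random set that contains each $t$ independently with probability $\gamma q_t$. For a state $(R,L)$ and $t\in L$, let
$$
\varphi_t(R,L)=\mathbf E_G\Big[r_t\Big((S_t\cap R)\setminus\bigcup_{s\in(G\cap L)-t}S_s\Big)\Big],
\qquad
\Phi(R,L)=\sum_{t\in L}q_t\,\varphi_t(R,L).
$$
The opportunity cost of offer $t$ is
$$
\Delta_t(R,L)=\Phi(R,L)-\Phi(R\setminus S_t,L-t).
$$

**The withdrawal rule.** At the start and after every sale, the seller does the following. As long as some listed offer has $\Delta_t(R,L)>p_t$, she withdraws the first such offer and recomputes the costs.

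### 3.1 Key Lemma and How It Implies the Bound

**Lemma 3.1 (Key Lemma).** *If $t\in L$ and $\Delta_t(R,L)>p_t$, then $\Phi(R,L-t)>\Phi(R,L)$.*

*Proof.* Consider the terms of $\Phi(R,L)$ other than the one for $t$, and condition on whether $t\in G$. If $t\notin G$, these terms sum to $\Phi(R,L-t)$. If $t\in G$, the items of $S_t$ are removed from each of them, so they sum to $\Phi(R\setminus S_t,L-t)$. Hence
$$
\Phi(R,L)=q_t\varphi_t(R,L)+(1-\gamma q_t)\,\Phi(R,L-t)+\gamma q_t\,\Phi(R\setminus S_t,L-t).
$$
Rearranging gives
$$
(1-\gamma q_t)\big(\Phi(R,L-t)-\Phi(R,L)\big)=q_t\big(\gamma\Delta_t(R,L)-\varphi_t(R,L)\big). \tag{2}
$$
The cap in $r_t$ ensures $\varphi_t(R,L)\le\gamma p_t$. So the right-hand side is positive when $\Delta_t(R,L)>p_t$. ∎

We state the welfare bound with some slack, which Sections 4 and 5 will use.

**Lemma 3.2.** *Let $\sigma\ge0$. Consider a selling process that starts in state $(M,\mathcal T)$ and has the following properties.*

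1. *An offer $t$ is withdrawn only when $\Delta_t>p_t$.*
2. *An offer $t$ is sold only when it is listed and $\Delta_t\le p_t+\sigma$. Its buyer pays at least $p_t$.*
3. *Every buyer has nonnegative utility. If she has type $t$ and arrives in a state $(R,L)$ with $t\in L$, her utility is at least $v_t(S_t\cap R)-p_t-\sigma$.*

*Then, for every adaptive order, the expected welfare is at least $\Phi(M,\mathcal T)-2n\sigma$.*

*Proof.* Let $(R^*,L^*)$ be the final state.

We first bound the revenue. By Lemma 3.1, withdrawals do not decrease $\Phi$. A sale decreases $\Phi$ by at most the payment plus $\sigma$, and there are at most $n$ sales. Therefore, in every run,
$$
\text{revenue}\ \ge\ \Phi(M,\mathcal T)-\Phi(R^*,L^*)-n\sigma. \tag{3}
$$

Next we bound the utilities. Let $(R_i,L_i)$ be the state when buyer $i$ is selected. Her type is independent of everything that has happened up to then. By property 3, her utility $u_i$ satisfies
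$$
\mathbf E[u_i]\ \ge\ \mathbf E\Big[\sum_{t\in\mathcal T_i\cap L_i}q_t\,r_t(S_t\cap R_i)\Big]-\sigma .
$$
In every run we have $L^*\subseteq L_i$ and $R^*\subseteq R_i$. Since $r_t$ is nonnegative and monotone, the sum inside the expectation is at least $\sum_{t\in\mathcal T_i\cap L^*}q_t\varphi_t(R^*,L^*)$. Summing over the buyers gives
$$
\sum_i\mathbf E[u_i]\ \ge\ \mathbf E[\Phi(R^*,L^*)]-n\sigma. \tag{4}
$$
Welfare is revenue plus utility, so the lemma follows by adding (4) to the expectation of (3). ∎

The remaining ingredient is a list with a large initial potential.

**Lemma 3.3.** *For subadditive valuations there is a random price list with*
$$
\mathbf E[\Phi(M,\mathcal T)]\ \ge\ \frac{\gamma}{4(4+\gamma)}\,\mathrm{LP}.
$$

*Proof of Theorem 1.1.* Fix an outcome of the list in Lemma 3.3 whose potential is at least the expectation. With our withdrawal rule, the properties in Lemma 3.2 hold for $\sigma=0$. The competitive ratio is therefore at most $4(4+\gamma)/\gamma$, which tends to $36$ as $\gamma\to1/2$. ∎

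### 3.2 Crafting the Price List

*Proof of Lemma 3.3.* Let $(\mu_t)$ be an optimal solution of (1).

**Scores.** Generate a random rooted tree as follows. At every node and independently for each type $t$, with probability $\gamma q_t$, draw a bundle $O\sim\mu_t$ and create *two* children, both labeled $O$. The subtrees of all children are generated independently.

For an item $j$, let $H(j)$ be the greatest depth of a node such that every label on its path from the root contains $j$. The root has depth $0$ and no label. By (1), the expected number of such nodes at depth $d$ is at most $(2\gamma)^d$. Since $2\gamma<1$, the vector $H$ is almost surely finite.

Independently for each type $t$, draw $O_t\sim\mu_t$ and two independent copies $H_t',H_t''$ of $H$. Define
$$
Z_t(j)=\mathbf 1[j\in O_t]\cdot\big(1+\max\{H_t'(j),H_t''(j)\}\big).
$$
Decomposing the tree at its root shows that, for $G$ independent of these vectors,
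$$
\max_{t\in G}Z_t\ \text{ has the same distribution as }\ H. \tag{5}
$$
Here the maximum is coordinatewise, and an empty maximum is the zero vector.

**The list.** Draw one more independent copy $Y$ of $H$, and set
$$
S_t=\{j:Z_t(j)>Y(j)\},\qquad p_t=\frac{v_t(O_t)}{4+\gamma}.
$$

**The initial potential.** Fix $t$. Let $\tilde Z_t$ be an independent copy of $Z_t$. Let $X$ be the coordinatewise maximum of the vectors $Z_s$ for $s\in G-t$, together with $\tilde Z_t$ if $t\in G$. By (5), $X$ is a copy of $H$. It is independent of $O_t$, $H_t'$, $H_t''$, and $Y$.

Condition on $O_t$, which also fixes $p_t$ and $r_t$. For vectors $a,b,y,x$, write
$$
W(a,b,y,x)=\{j\in O_t:\ \max\{a(j),b(j)\}\ge y(j)\ge x(j)\}.
$$
If $j\in W(H_t',H_t'',Y,X)$, then $Z_t(j)>Y(j)$, and $Z_s(j)\le Y(j)$ for all $s\in G-t$. Thus
$$
W(H_t',H_t'',Y,X)\ \subseteq\ S_t\setminus\bigcup_{s\in G-t}S_s. \tag{6}
$$

The four vectors $H_t',H_t'',Y,X$ are independent and identically distributed. So the following four sets have the same distribution:
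$$
\begin{aligned}
W_1&=W(H_t',H_t'',Y,X),& W_2&=W(H_t',H_t'',X,Y),\\
W_3&=W(Y,X,H_t',H_t''),& W_4&=W(Y,X,H_t'',H_t').
\end{aligned}
$$
They also cover $O_t$. If the largest of the four values at $j$ is attained by $H_t'$ or $H_t''$, then $j\in W_1\cup W_2$. Otherwise $j\in W_3\cup W_4$.

By subadditivity,
$$
\sum_{k=1}^4\big(v_t(W_k)-p_t\big)^+\ \ge\ v_t(O_t)-4p_t\ =\ \gamma p_t.
$$
For nonnegative numbers we have $\sum_k\min\{c,y_k\}\ge\min\{c,\sum_k y_k\}$. It follows that $\sum_k r_t(W_k)\ge\gamma p_t$, and so $\mathbf E[r_t(W_1)\mid O_t]\ge\gamma p_t/4$.

By (6) and the monotonicity of $r_t$,
$$
\mathbf E[\varphi_t(M,\mathcal T)]\ \ge\ \frac{\gamma}{4(4+\gamma)}\,\mathbf E[v_t(O_t)].
$$
Multiplying by $q_t$ and summing over $t$ proves the lemma. ∎

## 4 Computing Prices in Polynomial Time

*Proof of Theorem 1.2.* Let $\xi>0$ be a small parameter and put $\gamma=1/2-\xi$.

**Computation of the list.** Program (1) can be solved by the ellipsoid method, using demand queries to separate its dual; see, for example, [13, Fact 2.1]. A $(1-\xi)$-approximate solution with polynomial support suffices. To simplify notation, we also call its value $\mathrm{LP}$.

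To sample $H$, we expand a node only if some item lies in every label on its path from the root. The other nodes cannot affect $H$. The expected number of expanded nodes is at most $1+m\sum_{d\ge1}(2\gamma)^d=O(m/\xi)$. We need $2\tau+1$ copies of $H$, so the list of Lemma 3.3 can be drawn in expected polynomial time.

**Estimating the potential.** Fix the list, and let $U=\sum_t q_t\gamma p_t$. Draw $K$ independent copies of $G$. Define $\hat\Phi$ like $\Phi$, replacing the expectation over $G$ by the average over these copies. Then $\hat\Phi(R,L)$ can be evaluated with at most $K\tau$ value queries.

Each of the $K$ averaged terms lies in $[0,U]$, and there are $2^{m+\tau}$ states. Let $\eta=\xi/n$. By Hoeffding's inequality and a union bound, some $K=O((m+\tau+\log(1/\xi))/\eta^2)$ ensures that, with probability at least $1-\xi$,
$$
|\hat\Phi(R,L)-\Phi(R,L)|\le\eta U\quad\text{for all states }(R,L). \tag{7}
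$$

The seller computes estimated costs $\hat\Delta_t$ from $\hat\Phi$ and withdraws $t$ when $\hat\Delta_t>p_t+2\eta U$. There are at most $\tau$ withdrawals, so this takes polynomial time.

**Approximation guarantee.** Suppose that (7) holds. Then every withdrawn offer has $\Delta_t>p_t$, and every offer shown to a buyer has $\Delta_t\le p_t+4\eta U$. So Lemma 3.2 applies with $\sigma=4\eta U$. If (7) fails, the welfare is still nonnegative.

Conditional on the list, the expected welfare is therefore at least $(1-\xi)\Phi(M,\mathcal T)-8\xi U$. We have $\mathbf E[U]\le\mathrm{LP}$, so Lemma 3.3 gives expected welfare $(1/36-O(\xi))\,\mathrm{LP}$. Taking $\xi$ to be a small multiple of $\epsilon$ completes the proof. ∎

## 5 Static Anonymous Prices

Fix a price list on a set $M'$ of items, together with the withdrawal rule of Section 3. A *history* is a sequence $h=(t_1,\dots,t_r)$ with $1\le r\le n$ of offers that can be sold in this order.

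Let $(R(h),L(h))$ be the state after these sales and the ensuing withdrawals. For the empty sequence, this is the state after the initial withdrawals. Let
$$
B(h)=S_{t_r}\cap R(t_1,\dots,t_{r-1})
$$
be the bundle delivered in the last sale. Both $R(h)$ and $L(h)$ shrink as $h$ is extended.

Put $b=\lceil\log_2 2\tau\rceil$ and $d=n+bn(n+1)$.

**Lemma 5.1 (Simulation).** *Let $\delta>0$. Suppose the market contains pairwise disjoint sets $M',D,P_1,\dots,P_n$ with $|D|=d$. Suppose also that for every type $t$, every history $h$, and every $r\le n$,*
$$
v_t\big(B(h)\cup P_r\cup P_{r+1}\cup\dots\cup P_n\cup D\big)\ <\ v_t\big(B(h)\cup P_r\big)+\delta. \tag{8}
$$
*Then there are static anonymous bundle prices whose expected welfare is at least $\Phi(M',\mathcal T)-2n^2\delta$ for every adaptive order.*

We prove the lemma first and then construct the required sets.

### 5.1 Proof of the Simulation Lemma

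**The bundles.** Divide $D$ into $n$ *step items* $e_1,\dots,e_n$ and one *register* for each pair $1\le\rho<r\le n+1$. Each register consists of $b$ pairs of items.

Give each offer a distinct $b$-bit name. Let $c_{\rho,r}(t)$ contain one item from each pair of register $(\rho,r)$, chosen according to the name of $t$. Let $\bar c_{\rho,r}(t)$ be the rest of that register. Then $c_{\rho,r}(t')$ and $\bar c_{\rho,r}(t)$ are disjoint if and only if $t'=t$.

For each history $h=(t_1,\dots,t_r)$, define
$$
A(h)=B(h)\ \cup\ P_r\ \cup\ \{e_r\}\ \cup\ \bigcup_{\rho<r}c_{\rho,r}(t_\rho)\ \cup\ \bigcup_{r<s\le n+1}\bar c_{r,s}(t_r),
\qquad
P(A(h))=p_{t_r}+r\delta .
$$
The set $A(h)$ determines $h$, so these prices are well defined. Every other nonempty bundle gets a price above $\max_t v_t(M)$ and is never bought.

**The purchases follow a history.** We show by induction that the first $k$ purchases are $A(t_1),A(t_1,t_2),\dots,A(t_1,\dots,t_k)$ for some history $h=(t_1,\dots,t_k)$. The case $k=0$ is trivial. Assume the statement for $k$, and consider the next buyer.

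We first determine which bundles are available. Let $h'=(t_1',\dots,t_r')$ be a history.

- If $r\le k$, then $A(h')$ is unavailable, because $e_r$ has been sold.
- If $r>k$ and $\rho\le k$, then exactly $c_{\rho,r}(t_\rho)$ remains of register $(\rho,r)$. So $A(h')$ is available only if $t_\rho'=t_\rho$ for all $\rho\le k$.
- If $h'$ properly extends $h$, then $A(h')$ is available. Indeed, $B(h')\subseteq R(h)$, and $P_r$, $e_r$, and the other registers it uses are untouched.

The available bundles therefore correspond exactly to the proper extensions of $h$.

Now let $h'$ be an extension of length $r\ge k+2$ whose last offer is $t$. Because the list only shrinks, $t\in L(h)$, so $(h,t)$ is also a history. Moreover, $B(h')\subseteq S_t\cap R(h)=B(h,t)$. Thus
$$
A(h')\subseteq B(h,t)\cup P_{k+2}\cup\dots\cup P_n\cup D,
\qquad
A(h,t)\supseteq B(h,t)\cup P_{k+1}.
$$
By (8), the buyer's value for $A(h')$ is less than her value for $A(h,t)$ plus $\delta$. The price of $A(h')$ is higher by at least $\delta$. She therefore strictly prefers $A(h,t)$, and she buys either nothing or a one-step extension of $h$. This completes the induction.

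**Welfare.** The purchases thus define a run of the price list, with the states $(R(h),L(h))$. For every listed offer $t$, the arriving buyer can obtain a superset of $S_t\cap R(h)$ at a price between $p_t$ and $p_t+n\delta$. So Lemma 3.2 applies with $\sigma=n\delta$. ∎

### 5.2 Finding the Auxiliary Items

*Proof of Theorem 1.3.* Let $\xi$ be a sufficiently small constant multiple of $\epsilon$, and put $\gamma=1/2-\xi$ and $\delta=\xi\,\mathrm{OPT}/n^2$.

**Part 1.** Let $M'$ be the original items, let $D$ consist of $d=O(n^2\log2\tau)$ added items, and let every $P_r$ be empty. The added items change no bundle's value, so (8) holds. Lemmas 3.3 and 5.1 give expected welfare $(1/36-O(\xi))\,\mathrm{OPT}$.

**Part 2.** Split $M$ into two halves, each with at least $\lfloor m/2\rfloor$ items. By subadditivity, the expected optimal welfare on one of them is at least $\mathrm{OPT}/2$. Call that half $M'$ and the other half $Q_0$. By Lemma 3.3, there is a price list on $M'$ with
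$$
\Phi(M',\mathcal T)\ge(1/72-O(\xi))\,\mathrm{OPT}.
$$

For $X\subseteq Q_0$, define
$$
F(X)=\sum_{t\in\mathcal T}\ \sum_{h}v_t(B(h)\cup X),
$$
where $h$ ranges over all histories. There are at most $n\tau^n$ histories, and $v_t(M)\le\mathrm{OPT}/q_{\min}$ for every $t$. So $F$ is monotone, with values between $0$ and $n\tau^{n+1}\mathrm{OPT}/q_{\min}$. Let
$$
K=\big\lfloor n^3\tau^{n+1}/(\xi q_{\min})\big\rfloor+1,
$$
so that $F<K\delta$ everywhere.

Suppose that $|Q_0|\ge dK^n$. For $r=1,\dots,n$, choose $K$ disjoint blocks of size $dK^{n-r}$ inside $Q_{r-1}$, and add them one after another to the empty set. Some block increases $F$ by less than $\delta$. Let $Q_r$ be that block, and let $P_r$ be the union of the blocks before it. Finally, put $D=Q_n$.

The sets $P_1,\dots,P_n,D$ are pairwise disjoint, and $P_{r+1}\cup\dots\cup P_n\cup D\subseteq Q_r$. By construction, $F(P_r\cup Q_r)-F(P_r)<\delta$. Every summand of this difference is nonnegative, so each is less than $\delta$. This gives (8). Lemma 5.1 now yields expected welfare $(1/72-O(\xi))\,\mathrm{OPT}$.

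The argument needs $m\ge2dK^n$. Since $\tau\le n/q_{\min}$, this follows from $m\ge(n/(\epsilon q_{\min}))^{Cn^2}$ for a large enough absolute constant $C$. ∎

## 6 Going Beyond Fixed Prices

The same potential gives a better constant if the anonymous prices are allowed to move.

**Theorem 6.1.** *For subadditive buyers and every $\epsilon>0$, there is a $(12+\epsilon)$-competitive posted-price mechanism for adaptive orders whose prices are anonymous and depend only on the state $(R,L)$.*

*Proof.* Use the bundles $S_t$ from Lemma 3.3, but define $\varphi_t$, $\Phi$, and $\Delta_t$ with $v_t$ in place of $r_t$. The cover by four sets gives $\mathbf E[\Phi(M,\mathcal T)]\ge\mathrm{LP}/4$. Fix an outcome that attains this bound.

Withdraw $t$ whenever $\gamma\Delta_t>\varphi_t$. Identity (2) still holds, so withdrawals increase $\Phi$. Let $c=\gamma/(1+\gamma)$, and sell each listed offer $t$ at the price $c\,(\Delta_t)^+$. The revenue is then at least $c\,(\Phi(M,\mathcal T)-\Phi(R^*,L^*))$.

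The price of a listed offer is at most $\varphi_t/(1+\gamma)\le v_t(S_t\cap R)/(1+\gamma)$. So a buyer of type $t\in L$ can secure utility at least $c\,v_t(S_t\cap R)$. As in the proof of (4), the expected total utility is at least $c\,\mathbf E[\Phi(R^*,L^*)]$.

The expected welfare is therefore at least $c\,\mathrm{LP}/4$, and $c/4\to1/12$ as $\gamma\to1/2$. ∎

Three questions are not settled by our arguments. The first is whether static anonymous bundle prices achieve a constant for all $m$ without added items. Theorem 1.3 shows that any counterexample must have few items relative to the bound stated there. The second is whether Theorem 1.2 extends to exponentially large supports given only by samples, as the $O(\log\log m)$ result of [7] does. Our price list has one offer per type, so this would need a succinct way to describe it. The third is the optimal constant, for prices and for unrestricted online algorithms.
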